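\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathfrak{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Baire}{\N^\N}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\Sinf}[1]{\Sigma^{\mathrm{inf}}_{#1}}
\newcommand{\Pinf}[1]{\Pi^{\mathrm{inf}}_{#1}}
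\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}

\title{On the learning power of arbitrary Friedman-Stanley jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Descriptive set theory, algorithmic learning theory, Friedman-Stanley jump, continuous reducibility}
\subjclass[2020]{03E15, 03C57, 68Q32}

\begin{document}

\begin{abstract}
Cipriani, Marcone and San Mauro characterized the countable families of structures whose isomorphism relation continuously reduces to a finite Friedman-Stanley jump of $=_\N$ or $=_{\Baire}$. We extend their theorem to all countable levels and all analytic base relations. If $E$ has infinitely many classes and $\alpha\geq2$, then the $\alpha$-th jump of $E$ learns exactly the countable families whose members are pairwise distinguished by $\Sinf{\gamma}$-sentences, for an ordinal $\gamma$ that we compute. For $\alpha=1$ this can fail, and we determine when it holds. For the jumps of $=_\N$ and $=_{\Baire}$ we also remove the countability of the family. The criterion by sentences is then false, and we replace it with an exact criterion given by a back-and-forth game.
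\end{abstract}

\maketitle

\section{Introduction}

A classification problem asks for invariants that decide whether two objects are isomorphic. Descriptive set theory compares such problems by means of reductions between equivalence relations \cite{Gao}. The customary reductions are Borel, and they cannot tell apart two problems that both have a countably infinite number of isomorphism types. Continuous reductions can, and the distinctions they draw have a meaning in algorithmic learning theory.

Indeed, suppose that a learner sees larger and larger finite pieces of a structure from a countable family $\K$, and must eventually settle on its isomorphism type. Bazhenov, Fokina and San Mauro \cite{BFS} characterized the families for which this is possible, using $\Sinf{2}$-sentences. Bazhenov, Cipriani and San Mauro \cite{BCS} then showed that these are the families on which isomorphism continuously reduces to the relation $E_0$ of eventual agreement. Accordingly, $\K$ is called \emph{$E$-learnable} if isomorphism on the copies of its members continuously reduces to $E$. The countable $E$-learnable families make up the \emph{learning power} of $E$.

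This paper concerns the Friedman-Stanley jump $E\mapsto E^+$ \cite{FS} and its iterates $E^{\alpha+}$. Our starting point is the following result.

\begin{theorem}[Cipriani, Marcone and San Mauro {\cite[Theorem 1.1]{CMS}}]\label{thm:CMS}
Let $1\leq n<\omega$. A countable family is $=_\N^{n+}$-learnable if and only if it is a $\Sinf{2n-1}$-poset, and it is $=_{\Baire}^{n+}$-learnable if and only if it is a $\Sinf{2n}$-poset.
\end{theorem}

\noindent(A \emph{$\Sinf{\gamma}$-poset} is a family in which any two members disagree on some $\Sinf{\gamma}$-sentence. By convention, every family is a $\Sinf{\gamma}$-poset when $\gamma\geq\omega_1$.)

\smallskip

The first levels are also discussed in \cite{BCJSS}. The last section of \cite{CMS} treats finite jumps of some other relations, under hypotheses that make them behave like the two equality relations. Theorem~\ref{thm:CMS} thus has three restrictions: the number of jumps is finite, the base is equality, and the family is countable.

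Our first theorem removes the first two. The \emph{rank} $\rk(C)$ of an $E$-class $C$ is the least countable $\gamma\geq1$ such that $C$ can be separated by a $\bS{\gamma}$ set from each countable union of other $E$-classes. If there is no such $\gamma$, the rank is $\omega_1$. Let $\rk(E)$ be the supremum of the ranks of the classes; it is countable when $E$ is Borel. Call $E$ \emph{ample} if infinitely many classes have rank $\rk(E)$.

\begin{theorem}\label{thm:main}
Let $E$ be an analytic equivalence relation on a Polish space, with at least two classes, and let $\rho=\rk(E)$.
\begin{enumerate}
\item[(i)] Let $2\leq\alpha<\omega_1$. If $\alpha$ is finite, assume that $E$ has infinitely many classes. A countable family is $E^{\alpha+}$-learnable if and only if it is a $\Sinf{\gamma}$-poset, where, for $1\leq n<\omega$ and $\lambda$ a limit ordinal,
\[
\gamma=\begin{cases}
\rho+2n&\text{if $\alpha=n+1$ and $E$ is ample,}\\
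\rho+2n-1&\text{if $\alpha=n+1$ and $E$ is not ample,}\\
\rho+\lambda&\text{if $\alpha=\lambda$,}\\
\rho+\lambda+2n-1&\text{if $\alpha=\lambda+n$.}
\end{cases}
\]
\item[(ii)] A pair of structures is $E^+$-learnable if and only if it is a $\Sinf{\rho}$-poset. This equivalence extends to all countable families if and only if, for every $\eta<\rho$, infinitely many $E$-classes have rank greater than $\eta$.
\end{enumerate}
\end{theorem}

The assumption in (i) is necessary, since finite jumps preserve having finitely many classes. The relations $=_\N$ and $=_{\Baire}$ are ample, of ranks $1$ and $2$, so Theorem~\ref{thm:CMS} is a special case. The two towers merge at level $\omega$: for either base, the jump of order $\lambda$ learns the countable $\Sinf{\lambda}$-posets, and the jump of order $\lambda+n$ learns the countable $\Sinf{\lambda+2n-1}$-posets.

Our second theorem removes countability, at every level of these two towers. Here the criterion by sentences fails. For example, there is a $\Sinf{2}$-poset that is not $=_{\Baire}^+$-learnable, although its isomorphism relation is smooth (Proposition~\ref{prop:smooth}). The correct criterion uses a back-and-forth game in which each move carries a \emph{guard}, that is, a formula that the reply must also satisfy. The guards come from a countable set $F$, and their allowed complexity drops by two at each round. Definition~\ref{def:game} introduces the resulting relations $\sim^F_\alpha$.

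\begin{theorem}\label{thm:any}
Let $X\in\{\N,\Baire\}$ and $1\leq\alpha<\omega_1$. A family $\K$ of any cardinality is $=_X^{\alpha+}$-learnable if and only if there is a countable set of guards $F$ such that no two distinct members of $\K$ are $\sim^F_\alpha$-equivalent.
\end{theorem}

For instance, $\K$ is $=_\N^{2+}$-learnable exactly when there are countably many $\Pinf{2}$-formulas $\pi_i$ such that each member of $\K$ is determined by knowing, for each $i$, the set of existential types of the tuples satisfying $\pi_i$. Theorem~\ref{thm:any} is a counterpart, for continuous reductions, of the work of Hjorth, Kechris and Louveau \cite{HKL} on Borel reductions to the tower.

Several ideas come from earlier work. From \cite{CMS} we take the device of listing all possible failed witnesses, so that only a successful one changes the invariant, and the use of tags to absorb products. The explicit constructions of \cite{CMS} are replaced by the separation theorem of Louveau and Saint Raymond, which Lecomte \cite{Lec} has already applied to equivalence relations with countably many classes. The Baire category argument for Theorem~\ref{thm:any} is in the tradition of \cite{Vau,HKL}.

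\subsection*{Organization of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:tools} collect background and tools. Theorem~\ref{thm:main} is proved for pairs and one jump in Section~\ref{sec:pairs}, for countable families and one jump in Section~\ref{sec:compact}, and for iterated jumps in Section~\ref{sec:iterate}. Section~\ref{sec:any} contains the proof of Theorem~\ref{thm:any} and the uncountable counterexamples. Section~\ref{sec:concl} gives some consequences and says what remains open.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{Kec,Gao,AK}.

\subsection{Spaces, languages, structures}
Languages are countable and relational, and $\Mod(\La)$ is the usual zero-dimensional Polish space of $\La$-structures with domain $\N$. The letter $Z$ always denotes a zero-dimensional separable metrizable space. We let $\bP{0}$ mean clopen. Thus, for $\gamma\geq1$, a $\bS{\gamma}$ subset of $Z$ is a countable union of sets, each of which is $\bP{\eta}$ for some $\eta<\gamma$. A set \emph{separates $A$ from $B$} if it contains $A$ and is disjoint from $B$.

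\begin{theorem}[Louveau and Saint Raymond \cite{LSR}]\label{thm:LSR}
Let $1\leq\eta<\omega_1$, and let $A,B$ be disjoint analytic subsets of a Polish space $X$. Suppose that no $\bS{\eta}$ set separates $A$ from $B$. Then for every $\bP{\eta}$ set $P\subseteq Z$ there is a continuous $f\colon Z\to X$ with $f(P)\subseteq A$ and $f(Z\setminus P)\subseteq B$.
\end{theorem}

This is often stated for one complete set $P$, as in the introduction of \cite{Lec}. The form above follows by embedding $Z$ in $2^\N$ and composing with a Wadge reduction.

\begin{remark}\label{rem:decreasing}
Let $1\leq\gamma_0\leq\gamma_1\leq\cdots<\omega_1$ and $\delta=\sup_n(\gamma_n+1)$. Every $\bP{\delta}$ set is the intersection of a decreasing sequence of sets $S_n\in\bS{\gamma_n}$. Indeed, write it as $\bigcap_jR_j$ with $R_j\in\bS{\eta_j}$ and $1\leq\eta_j<\delta$, and put $S_n=\bigcap\{R_j:j\leq n,\ \eta_j\leq\gamma_n\}$.
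\end{remark}

\subsection{Equivalence relations}
Let $E$ be an equivalence relation on $X$. The entries $p_k$ of a sequence $p\in X^\N$ are its \emph{columns}, and $\set(p)=\{[p_k]_E:k\in\N\}$. The jump is defined by
\[p\mathrel{E^+}q\iff\set(p)=\set(q).\]
We identify $E^+$-classes with nonempty countable sets of $E$-classes. As in \cite{Sha}, we put $E^{0+}=E$, $E^{(\beta+1)+}=(E^{\beta+})^+$, and $E^{\lambda+}=\prod_{\beta<\lambda}E^{\beta+}$ for countable limit $\lambda$. These operations preserve being Borel and being analytic. If $\beta\leq\alpha$, then $E^{\beta+}$ continuously reduces to $E^{\alpha+}$: use constant sequences at successor steps, and fill the other coordinates with constants at limit steps.

\subsection{Infinitary logic}
The $\Sinf{0}$- and $\Pinf{0}$-formulas are the finitary quantifier-free ones. For $\gamma\geq1$, a $\Sinf{\gamma}$-formula is a countable disjunction of formulas $\exists\bar y\,\psi$, where each $\psi$ is $\Pinf{\eta}$ for some $\eta<\gamma$. The $\Pinf{\gamma}$-formulas are the negations of these. We work up to logical equivalence. A $\Sinf{\gamma}$-formula with $l$ free variables defines a $\bS{\gamma}$ subset of $\Mod(\La)\times\N^l$.

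\begin{remark}\label{rem:disjunct}
Let $1\leq\gamma\leq\omega_1$. Two nonisomorphic structures form a $\Sinf{\gamma}$-poset if and only if they disagree on a $\Sinf{\eta+1}$-sentence for some $\eta<\gamma$. For countable $\gamma$, pass to one disjunct. For $\gamma=\omega_1$, use a Scott sentence.
\end{remark}

\begin{example}\label{ex:ash}
For each $\eta<\omega_1$ there is a countably infinite $\Sinf{\eta+1}$-poset whose members, if $\eta\geq1$, all satisfy the same $\Sinf{\eta}$-sentences. For $\eta=0$, take the graphs with $n$ loops and no other edges. For $\eta\geq1$, Ash's computation of the back-and-forth relations between ordinals (\cite{Ash}, \cite[Chapter 15]{AK}) gives the families $\{\omega^\xi\cdot n:n\geq1\}$ if $\eta=2\cdot\xi$, and $\{\omega^{\xi+1}+\omega^\xi\cdot n:n\geq1\}$ if $\eta=2\cdot\xi+1$.
\end{example}

\subsection{Classifying families of structures}
A \emph{family} is a set $\K\subseteq\Mod(\La)$ of pairwise nonisomorphic structures; it need not be countable. Its closure under isomorphism is denoted by $\LD(\K)$.

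\begin{definition}[\cite{BCS,CMS}]
Let $E$ be an equivalence relation on a space $X$. A family $\K$ is \emph{$E$-learnable} if there is a continuous $\Gamma\colon\LD(\K)\to X$ such that $\A\cong\B\iff\Gamma(\A)\mathrel{E}\Gamma(\B)$ for all $\A,\B\in\LD(\K)$. The relation $E$ is \emph{compact for learning} if a countable family is $E$-learnable whenever all its two-element subfamilies are.
\end{definition}

\section{Some technical tools}\label{sec:tools}

Until the end of Section~\ref{sec:iterate}, $E$ is an analytic equivalence relation with at least two classes on a Polish space $X$, and $\rho=\rk(E)$.

\subsection{Backgrounds}

\begin{definition}
Let $C$ be an $E$-class and $1\leq\gamma<\omega_1$. A \emph{$\gamma$-background} for $C$ is a nonempty countable set $\D$ of $E$-classes such that $C\notin\D$ and no $\bS{\eta}$ set with $1\leq\eta<\gamma$ separates $C$ from $\bigcup\D$.
\end{definition}

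A $\gamma$-background remains one if we add countably many classes other than $C$. It is also a $\gamma'$-background whenever $1\leq\gamma'\leq\gamma$.

\begin{lemma}\label{lem:background}
Let $C$ be an $E$-class, $1\leq\gamma<\omega_1$ and $\eta<\omega_1$.
\begin{enumerate}
\item[(a)] $\rk(C)\geq\gamma$ if and only if $C$ has a $\gamma$-background.
\item[(b)] If $\D_0\cup\D_1$ is a $\gamma$-background for $C$, then so is $\D_0$ or $\D_1$.
\item[(c)] A countable set $\D$ of classes with $C\notin\D$ is an $(\eta+1)$-background for $C$ if and only if, for every $Z$ and every $\bP{\eta}$ set $P\subseteq Z$, some continuous $f\colon Z\to X$ maps $P$ into $C$ and $Z\setminus P$ into $\bigcup\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\rk(C)\geq\gamma$, then for each nonzero $\xi<\gamma$ there is a countable set of other classes from whose union $C$ is not separated by a $\bS{\xi}$ set. Take the union of these countably many sets, and add one class other than $C$. The converse is immediate.

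(b) This is trivial if one of the two sets is empty. Otherwise, if neither is a $\gamma$-background, intersect the two separating sets.

(c) For $\eta=0$, both conditions say that $\D\neq\emptyset$. Let $\eta\geq1$. The forward implication is Theorem~\ref{thm:LSR}, since $C$ and $\bigcup\D$ are analytic. Conversely, the preimages of a $\bS{\eta}$ separating set would show that every $\bP{\eta}$ subset of $2^\N$ is $\bS{\eta}$, which is false.
\end{proof}

\subsection{Independent classes}
We shall use many classes at once, so none of them may occur in the background of another.

\begin{lemma}\label{lem:independent}
Let $1\leq\gamma_0\leq\gamma_1\leq\cdots<\omega_1$. Suppose that, for each $n$, infinitely many classes have rank at least $\gamma_n$. Then there are distinct classes $C_n$ and a single set $\D$ that is a $\gamma_n$-background for $C_n$ for every $n$.
\end{lemma}

\begin{proof}
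Choose distinct classes $B_n$ with $\rk(B_n)\geq\gamma_n$. Let $\Y$ be a countable set of classes that contains each $B_n$ and includes a $\gamma_n$-background for it. By Lemma~\ref{lem:background}(b),
\[\mathcal I_n=\{\D\subseteq\Y:\D\setminus\{B_n\}\text{ is not a $\gamma_n$-background for }B_n\}\]
is a proper ideal on $\Y$, and $\{B_n\}\in\mathcal I_n$. Fix an ultrafilter $\mathcal U_n$ on $\Y$ disjoint from $\mathcal I_n$. For $H\subseteq\N$, write $B_H=\{B_m:m\in H\}$. We look for an infinite $H$ such that $B_H\notin\mathcal U_n$ for all $n\in H$.

A nonprincipal ultrafilter contains at most one member of an almost disjoint family. As there are uncountable almost disjoint families of infinite subsets of $\N$, there is an infinite $H_0$ such that $B_{H_0}$ lies in none of the nonprincipal $\mathcal U_n$. Now draw an arrow from $n$ to $m$ if $\mathcal U_n$ is principal at $B_m$. There are no loops, and at most one arrow leaves each vertex. So no four vertices are pairwise joined, and Ramsey's theorem gives an infinite $H\subseteq H_0$ spanning no arrow. This $H$ is as required.

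Put $\D=\Y\setminus B_H$. For $n\in H$ we have $\D\in\mathcal U_n$ and $B_n\notin\D$, so $\D$ is a $\gamma_n$-background for $B_n$. Finally, let $C_n=B_{h_n}$, where $h_0<h_1<\cdots$ enumerates $H$. This works because $\gamma_{h_n}\geq\gamma_n$.
\end{proof}

\subsection{Switching functions}

\begin{lemma}\label{lem:switch}
Let $I$ be nonempty and countable. For each $i\in I$, let $\D$ be a $\gamma_i$-background for $C_i$, and let $S_i\subseteq Z$ be $\bS{\gamma_i}$. Then there is a continuous $f\colon Z\to X^\N$ such that, for all $z\in Z$,
\[\set(f(z))=\D\cup\{C_i:z\in S_i\}.\]
\end{lemma}

\begin{proof}
Write $S_i=\bigcup_jP_{ij}$ with $P_{ij}\in\bP{\eta_{ij}}$ and $\eta_{ij}<\gamma_i$. By Lemma~\ref{lem:background}(c), there are continuous maps $f_{ij}$ sending $P_{ij}$ into $C_i$ and its complement into $\bigcup\D$. Let the columns of $f(z)$ be the points $f_{ij}(z)$, together with one fixed point from each class in $\D$.
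\end{proof}

\subsection{Generic copies}
For $g\in S_\infty$, let $\A^g$ be the structure for which $g\colon\A^g\to\A$ is an isomorphism. For an injective $k$-tuple $\bar a$, let $G_{\bar a}=\{g\in S_\infty:g(i)=a_i\text{ for }i<k\}$. The next lemma is Vaught's \cite{Vau}. We recall the proof because we also need it for two copies.

\begin{lemma}\label{lem:vaught}
Let $W\subseteq\Mod(\La)^m$ be $\bS{\gamma}$, where $\gamma\geq1$, and let $k\in\N$. There is a $\Sinf{\gamma}$-formula $\varphi$ such that, for all $\A$ and all injective $k$-tuples $\bar a_1,\dots,\bar a_m$, we have $\A\models\varphi(\bar a_1,\dots,\bar a_m)$ if and only if $(\A^{g_1},\dots,\A^{g_m})\in W$ for nonmeager many $(g_1,\dots,g_m)\in\prod_jG_{\bar a_j}$.
\end{lemma}

\begin{proof}
Use induction on $\gamma$, for all $k$ at once. Countable unions correspond to disjunctions. If $W$ is basic open, the formula says that the tuples have injective extensions satisfying the quantifier-free conditions that define $W$. Let $W$ be $\bP{\eta}$ with $1\leq\eta<\gamma$. The set in question is nonmeager if and only if its complement is meager in some $\prod_jG_{\bar a_j\bar c_j}$, where the $\bar a_j\bar c_j$ are injective and of equal length. By induction, this is expressed by a $\Sinf{\eta+1}$-formula.
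\end{proof}

Taking $m=1$ and $k=0$, we see that an isomorphism-invariant, relatively $\bS{\gamma}$ subset of $\LD(\K)$ is defined within $\LD(\K)$ by a $\Sinf{\gamma}$-sentence.

\section{Proving Theorem~\ref{thm:main} for pairs of structures}\label{sec:pairs}

\subsection{The right-to-left direction}
Let $\{\A,\B\}$ be a $\Sinf{\rho}$-poset. By Remark~\ref{rem:disjunct}, its members disagree on a $\Sinf{\eta+1}$-sentence $\varphi$ with $\eta<\rho$. Some class $C$ has rank greater than $\eta$, and hence has an $(\eta+1)$-background $\D$. Lemma~\ref{lem:switch} gives a continuous map sending the models of $\varphi$ to the $E^+$-class $\D\cup\{C\}$, and all other structures to the $E^+$-class $\D$. Thus $\{\A,\B\}$ is $E^+$-learnable.

\subsection{The left-to-right direction}
Let $\Y$ be a countable set of classes, $Y=\bigcup\Y$, and $C\in\Y$ a class of countable rank. Then $C$ is $\bS{\rk(C)}$ relative to $Y$, and therefore
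\begin{equation}\label{eq:occurs}
O_C:=\{p\in Y^\N:C\in\set(p)\}\ \text{ is $\bS{\rk(C)}$ relative to $Y^\N$.}
\end{equation}

\begin{lemma}\label{lem:pull}
Let $\Gamma$ witness that $\{\A,\B\}$ is $E^+$-learnable, and let $C\in\set(\Gamma(\A))\setminus\set(\Gamma(\B))$ have countable rank. Then some $\Sinf{\rk(C)}$-sentence is true in $\A$ and false in $\B$.
\end{lemma}

\begin{proof}
Let $\Y=\set(\Gamma(\A))\cup\set(\Gamma(\B))$. Then $\Gamma$ takes values in $Y^\N$, and $\Gamma^{-1}(O_C)$ is the set of copies of $\A$. Apply \eqref{eq:occurs} and Lemma~\ref{lem:vaught}.
\end{proof}

Hence every $E^+$-learnable pair is a $\Sinf{\rho}$-poset (there is nothing to prove if $\rho=\omega_1$). This establishes the first sentence of Theorem~\ref{thm:main}(ii).

\section{Compactness for learning}\label{sec:compact}

The next theorem completes the proof of Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:compact}
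The following are equivalent.
\begin{enumerate}
\item[(a)] For each $\eta<\rho$, infinitely many $E$-classes have rank greater than $\eta$.
\item[(b)] The countable $E^+$-learnable families are exactly the countable $\Sinf{\rho}$-posets.
\item[(c)] $E^+$ is compact for learning.
\end{enumerate}
In particular, all three hold if $E$ is ample.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Learnable families are $\Sinf{\rho}$-posets by Section~\ref{sec:pairs}. Conversely, let $\K$ be a countable $\Sinf{\rho}$-poset. By Remark~\ref{rem:disjunct}, there are $\Sinf{\eta_n+1}$-sentences $\varphi_n$, with $\eta_n<\rho$, such that any two members of $\K$ disagree on some $\varphi_n$. We may take the $\eta_n$ nondecreasing. Apply Lemma~\ref{lem:independent} with $\gamma_n=\eta_n+1$, and then Lemma~\ref{lem:switch}. We obtain a continuous $\Gamma$ with
\[\set(\Gamma(\A))=\D\cup\{C_n:\A\models\varphi_n\}.\]
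The $C_n$ are distinct and lie outside $\D$, so $\Gamma$ learns $\K$.

(b)$\Rightarrow$(c). Being a $\Sinf{\rho}$-poset is a condition on pairs.

(c)$\Rightarrow$(a). Suppose that $\eta<\rho$ and that only finitely many classes have rank greater than $\eta$. Let $\K$ be the infinite family given by Example~\ref{ex:ash} for $\eta$. Every pair from $\K$ is $E^+$-learnable. Suppose that $\Gamma$ learns $\K$. By Lemma~\ref{lem:pull}, the sets $\set(\Gamma(\A))$, for $\A\in\K$, all contain the same classes of rank at most $\eta$. So there are only finitely many such sets, a contradiction.
\end{proof}

\begin{example}\label{ex:noncompact}
Let $E$ be the relation on $\R$ whose classes are $\R\setminus\Q$ and the rational singletons. The first class has rank $3$ and the others have rank $2$. The ordinals $\omega$, $\omega\cdot2$, $\omega\cdot3$ form a $\Sinf{3}$-poset and satisfy the same $\Sinf{2}$-sentences. So $E^+$ learns any two of them. By Lemma~\ref{lem:pull} it does not learn all three, because only the class $\R\setminus\Q$ is available to distinguish them.
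\end{example}

\section{Proving Theorem~\ref{thm:main} for iterated jumps}\label{sec:iterate}

We now compute the ranks of the jumps, and show that one jump is enough to make a relation with infinitely many classes ample.

\subsection{Successor levels}

\begin{lemma}\label{lem:lower}
\begin{enumerate}
\item[(a)] If some $E$-class has rank at least $\gamma$, where $1\leq\gamma<\omega_1$, then some $E^+$-class has rank greater than $\gamma$. If moreover $E$ has infinitely many classes, then infinitely many $E^+$-classes have rank greater than $\gamma$.
\item[(b)] Under the hypotheses of Lemma~\ref{lem:independent}, infinitely many $E^+$-classes have rank greater than $\delta=\sup_n(\gamma_n+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\D$ be a $\gamma$-background for $C$. Given a $\bP{\gamma}$ set $P$, apply Lemma~\ref{lem:switch} to its complement. The resulting map sends $P$ to the $E^+$-class $\D$ and its complement to the $E^+$-class $\D\cup\{C\}$. By Lemma~\ref{lem:background}(a,c), the $E^+$-class $\D$ has rank greater than $\gamma$.

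If $E$ has infinitely many classes, we may assume that infinitely many of them lie outside $\D$. Indeed, if $\D$ is infinite, split it into two infinite parts and use Lemma~\ref{lem:background}(b). The argument above then applies to $\D\cup\{D\}$ for each class $D\notin\D\cup\{C\}$.

(b) Apply Lemma~\ref{lem:independent} to the sequence $\gamma_0,\gamma_0,\gamma_1,\gamma_1,\dots$. We get distinct classes $C_0,C'_0,C_1,C'_1,\dots$ outside a set $\D$ that is a $\gamma_n$-background for $C_n$ for all $n$. Fix $t$ and let $\D_t=\D\cup\{C'_t\}$. Given a $\bP{\delta}$ set $P$, write $P=\bigcap_nS_n$ as in Remark~\ref{rem:decreasing}, and apply Lemma~\ref{lem:switch} with background $\D_t$. The resulting map sends $P$ to the class $T_t=\D_t\cup\{C_n:n\in\N\}$. It sends every other point to one of the countably many classes $\D_t\cup\{C_n:n<m\}$. So $\rk(T_t)>\delta$ by Lemma~\ref{lem:background}, and the $T_t$ are distinct.
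\end{proof}

\begin{proposition}\label{prop:successor}
Let $\rho<\omega_1$. Then $\rk(E^+)=\rho+2$ if $E$ is ample, and $\rk(E^+)=\rho+1$ otherwise. If $E$ has infinitely many classes, then $E^+$ is ample.
\end{proposition}

\begin{proof}
For the upper bounds, consider an $E^+$-class $T$ and countably many other $E^+$-classes. Let $\Y$ consist of all the $E$-classes that belong to any of these, and let $Y=\bigcup\Y$. All the given $E^+$-classes lie in $Y^\N$, and the class $T$ is the set
\[\bigcap_{C\in T}O_C\ \cap\bigcap_{C\in\Y\setminus T}(Y^\N\setminus O_C).\]
By \eqref{eq:occurs}, this set is relatively $\bP{\rho+1}$, so $\rk(T)\leq\rho+2$. If $E$ is not ample, all but finitely many $O_C$ are relatively $\bP{\rho}$. Then $T$ is the intersection of a relatively $\bS{\rho}$ set and a relatively $\bP{\rho}$ set, so $\rk(T)\leq\rho+1$.

The lower bounds and the last assertion follow from Lemma~\ref{lem:lower}. If $E$ is ample, use (b) with $\gamma_n=\rho$. If $E$ is not ample but some class has rank $\rho$, use (a). If no class has rank $\rho$, then $\rho$ is a limit and ranks are cofinal in it; use (b) with $\gamma_n$ increasing to $\rho$.
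\end{proof}

\subsection{Limit levels}

\begin{proposition}\label{prop:limit}
Let $\rho<\omega_1$, let $\lambda$ be a countable limit ordinal, and put $\delta=\rho+\lambda$. A countable family is $E^{\lambda+}$-learnable if and only if it is a $\Sinf{\delta}$-poset. Moreover, $E^{\lambda+}$ is ample and has rank $\delta+1$.
\end{proposition}

\begin{proof}
We use induction on $\lambda$. Let $\rho_\beta=\rk(E^{\beta+})$. The induction hypothesis and Proposition~\ref{prop:successor} give $\rho+\beta\leq\rho_\beta<\delta$ for $\beta<\lambda$. In particular, the $\rho_\beta$ are cofinal in $\delta$.

Two distinct $E^{\lambda+}$-classes differ in some coordinate $\beta$, and so they are separated by a $\bS{\rho_\beta}$ set depending only on that coordinate. By Lemma~\ref{lem:vaught}, every learnable family is a $\Sinf{\delta}$-poset. Intersecting countably many such separating sets, we can separate any class from any countable union of other classes by a $\bP{\delta}$ set. Hence $\rk(E^{\lambda+})\leq\delta+1$.

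For the converses, fix $1\leq\gamma_0<\gamma_1<\cdots$ cofinal in $\delta$. Choose $\beta_n<\lambda$ with $\rho_{\beta_n}>\gamma_n$ and $\beta_{n+1}\geq\beta_n+2$. Some $E^{\beta_n+}$-class has a $\gamma_n$-background. So, by Lemma~\ref{lem:switch}, there are two distinct $E^{(\beta_n+1)+}$-classes such that every $\bS{\gamma_n}$ set can be mapped continuously into the first, with its complement mapped into the second. Given sets $S_n\in\bS{\gamma_n}$, use these maps in the coordinates $\beta_n+1$, and put fixed constants in all other coordinates. We obtain a continuous $f$ with
\[f(z)\in T_{\{n\,:\,z\in S_n\}},\]
where the $T_H$, for $H\subseteq\N$, are distinct $E^{\lambda+}$-classes that do not depend on the $S_n$.

If $\K$ is a countable $\Sinf{\delta}$-poset, Remark~\ref{rem:disjunct} lets us choose $\Sinf{\gamma_n}$-sentences $\varphi_n$ that together distinguish its members. Taking $S_n$ to be the set of models of $\varphi_n$ shows that $\K$ is learnable.

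Next, let $P$ be $\bP{\delta}$ and take the $S_n$ from Remark~\ref{rem:decreasing}. Then $f$ maps $P$ into $T_\N$ and its complement into $\bigcup\{T_H:H\text{ finite}\}$. Thus $\rk(T_\N)\geq\delta+1$. Varying the constants in the unused coordinates $\beta_n$ gives infinitely many such classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose first that $\rho<\omega_1$. Limit $\alpha$ is covered by Proposition~\ref{prop:limit}. Let $\alpha=\beta+1$ with $\beta\geq1$. By Propositions~\ref{prop:successor} and~\ref{prop:limit}, $E^{\beta+}$ is ample and its rank is the ordinal $\gamma$ of the statement. Apply Theorem~\ref{thm:compact} to $E^{\beta+}$.

Now let $\rho=\omega_1$. Then $E$ has infinitely many classes, since otherwise they would all be Borel by Souslin's theorem. By Lemma~\ref{lem:lower}(a), $E^+$ has rank $\omega_1$ and satisfies condition (a) of Theorem~\ref{thm:compact}. So $E^{2+}$ learns every countable family, and hence so does $E^{\alpha+}$.
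\end{proof}

\section{Proving Theorem~\ref{thm:any}}\label{sec:any}

Fix a family $\K$ of any cardinality and $X\in\{\N,\Baire\}$. Write $J_\beta$ for $=_X^{\beta+}$, and $X_\beta$ for its domain. Put
\[h(\beta)=\begin{cases}2\cdot\beta&\text{if }X=\N,\\ 1+2\cdot\beta&\text{if }X=\Baire.\end{cases}\]
Thus $h(\beta+1)=h(\beta)+2$, and $h(\lambda)=\lambda$ at limits.

\subsection{Guarded back-and-forth relations}
A \emph{set of guards} is a countable set $F$ of $\La_{\omega_1\omega}$-formulas, each with a specified finite list of free variables, that contains all finitary quantifier-free formulas. A formula $\sigma(\bar z)$ is \emph{decidable on} $\pi(\bar z)$ if there are $\Sinf{1}$-formulas $\sigma^1,\sigma^0$ that are equivalent to $\sigma$ and $\neg\sigma$, respectively, on all tuples satisfying $\pi$ in members of $\K$.

\begin{definition}\label{def:game}
Let $\A,\B\in\LD(\K)$, and let $\bar a,\bar b$ be tuples of equal length.
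\begin{itemize}
\item $(\A,\bar a)\sim^F_0(\B,\bar b)$ always holds.
\item $(\A,\bar a)\sim^F_{\beta+1}(\B,\bar b)$ if the following holds, as well as the same condition with the two sides exchanged. For every $\Pinf{h(\beta)}$-formula $\pi\in F$ and every $\bar c$ with $\A\models\pi(\bar a\bar c)$, there is $\bar d$ with
\[\B\models\pi(\bar b\bar d)\quad\text{and}\quad(\A,\bar a\bar c)\sim^F_\beta(\B,\bar b\bar d).\]
When $X=\Baire$ and $\beta=0$, we also require that $\bar a\bar c$ and $\bar b\bar d$ agree on all formulas of $F$ that are decidable on $\pi$.
\item For limit $\lambda$, the relation $\sim^F_\lambda$ is the intersection of the $\sim^F_\beta$ for $\beta<\lambda$.
\end{itemize}
We write $\A\sim^F_\alpha\B$ when the tuples are empty.
\end{definition}

Enlarging $F$ refines each of these relations.

\begin{lemma}\label{lem:tower}
For every $\beta<\omega_1$:
\begin{enumerate}
\item[(a)] $J_\beta$ is a $\bP{h(\beta)}$ subset of $X_\beta^2$;
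\item[(b)] some $J_\beta$-class has an $(h(\beta)+1)$-background;
\item[(c)] both ${=_\N}\times J_\beta$ and $J_\beta\times J_\beta$ continuously reduce to $J_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by counting quantifiers. Part (b) holds because $\rk(J_\beta)=h(\beta)+1$, by Propositions~\ref{prop:successor} and~\ref{prop:limit}. We prove (c) by induction, the case $\beta=0$ being clear. Let $\tau$ reduce ${=_\N}\times J_\beta$ to $J_\beta$. At level $\beta+1$, send $(i,p)$ to the sequence with columns $\tau(i,p_k)$, and send $(p,q)$ to the sequence with columns $\tau(0,p_k)$ and $\tau(1,q_k)$. At limits, work coordinatewise.
\end{proof}

\subsection{The right-to-left direction}

\begin{proposition}\label{prop:code}
Let $F$ be a set of guards. For all $\beta<\omega_1$ there is a continuous $t_\beta\colon\LD(\K)\times\N^{<\N}\to X_\beta$ such that, for tuples of equal length,
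\[(\A,\bar a)\cong(\B,\bar b)\ \Longrightarrow\ t_\beta(\A,\bar a)\mathrel{J_\beta}t_\beta(\B,\bar b)\ \Longrightarrow\ (\A,\bar a)\sim^F_\beta(\B,\bar b).\]
\end{proposition}

\begin{proof}
Let $t_0$ be constant, and let $t_\lambda=(t_\beta)_{\beta<\lambda}$ at limits. To define $t_{\beta+1}$ on $k$-tuples, list as $(\pi_i)_{i\in\N}$ the $\Pinf{h(\beta)}$-formulas of $F$ with at least $k$ variables. Let $l_i$ be the number of variables of $\pi_i$, let $Z_i=\LD(\K)\times\N^{l_i}$, and let $P_i\subseteq Z_i$ be the $\bP{h(\beta)}$ set defined by $\pi_i$. Below, $\bar c$ ranges over $\N^{l_i-k}$.

\emph{Case 1: $X=\N$ or $\beta\geq1$.} By Lemma~\ref{lem:tower}, fix a $J_\beta$-class $C$ with an $(h(\beta)+1)$-background $\D$, and a continuous reduction $\tau$ of ${=_\N}\times J_\beta\times J_\beta$ to $J_\beta$. By Lemma~\ref{lem:background}(c), choose continuous maps $g_i\colon Z_i\to X_\beta$ sending $P_i$ into $C$ and its complement into $\bigcup\D$. Let the columns of $t_{\beta+1}(\A,\bar a)$ be the points
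\[\tau\bigl(i,t_\beta(\A,\bar a\bar c),g_i(\A,\bar a\bar c)\bigr)\quad\text{and}\quad\tau\bigl(i,t_\beta(\A,\bar a\bar c),d\bigr),\]
for all $i$, all $\bar c$, and all $d$ in a fixed set of representatives of $\D$. This map is continuous. The $J_{\beta+1}$-class of its value determines, and is determined by, the set of triples
\[\bigl\{(i,[t_\beta(\A,\bar a\bar c)],D):\text{all }i,\bar c,\text{ and }D\in\D\bigr\}\cup\bigl\{(i,[t_\beta(\A,\bar a\bar c)],C):\A\models\pi_i(\bar a\bar c)\bigr\}.\]
By induction, this set depends only on the isomorphism type of $(\A,\bar a)$. If $(\B,\bar b)$ gives the same set, then comparing the triples that end in $C$ shows that $(\A,\bar a)\sim^F_{\beta+1}(\B,\bar b)$.

\emph{Case 2: $X=\Baire$ and $\beta=0$.} Fix $i$, and list as $(\sigma_j)_{j\in\N}$ the formulas of $F$ that are decidable on $\pi_i$. The set $U=Z_i\setminus P_i$ is open; write it as a union of clopen sets $U_j$. For each $j$, the space $Z_i$ is covered by $U$ and the two open sets defined by $\sigma_j^0$ and $\sigma_j^1$. Shrink these three sets to a clopen partition $U'_j,W^0_j,W^1_j$. Define a continuous $u_i\colon Z_i\to\{0,1,2\}^\N$ by
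\[u_i(z)(j)=\begin{cases}2&\text{if }z\in\bigcup_{j'\leq j}(U_{j'}\cup U'_{j'}),\\ \varepsilon&\text{otherwise, where }z\in W^\varepsilon_j.\end{cases}\]
On $P_i$, the value of $u_i$ is the sequence of truth values of the $\sigma_j$. Off $P_i$, it has the form $s222\cdots$ for a finite binary string $s$. Let the columns of $t_1(\A,\bar a)$ be the sequences $i^\frown u_i(\A,\bar a\bar c)$ and $i^\frown s222\cdots$, for all $i$, $\bar c$ and $s$. The $J_1$-class of $t_1(\A,\bar a)$ then records exactly which sequences of truth values are realized in each $\pi_i$ by extensions of $\bar a$. Both implications follow.
\end{proof}

If no two distinct members of $\K$ are $\sim^F_\alpha$-equivalent, then $\A\mapsto t_\alpha(\A,\emptyset)$ learns $\K$.

\subsection{The left-to-right direction}
Let $f\colon\LD(\K)\to X_\beta$ be continuous, and let $\bar a$ be injective. We say that $f$ \emph{settles} at $(\A,\bar a)$ if there is a $J_\beta$-class containing $f(\A^g)$ for comeager many $g\in G_{\bar a}$. This class is unique, and we denote it by $f[\A,\bar a]$.

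\begin{lemma}\label{lem:settle}
\begin{enumerate}
\item[(a)] If $h(\beta)\geq1$, then for each $l$ there is a $\Pinf{h(\beta)}$-formula that holds of an $l$-tuple $\bar a$ in $\A\in\LD(\K)$ if and only if $\bar a$ is injective and $f$ settles at $(\A,\bar a)$.
\item[(b)] If $f=(f_i)_{i\in\N}\colon\LD(\K)\to X_{\beta+1}$ settles at $(\A,\bar a)$, then
\[f[\A,\bar a]=\{f_i[\A,\bar a\bar c]:\bar a\bar c\text{ is injective and $f_i$ settles at }(\A,\bar a\bar c)\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Kuratowski-Ulam theorem, $f$ settles at $(\A,\bar a)$ if and only if the pairs $(g,g')\in G_{\bar a}^2$ for which $f(\A^g)$ and $f(\A^{g'})$ are not $J_\beta$-equivalent form a meager set. By Lemma~\ref{lem:tower}(a), the set of pairs in $\LD(\K)^2$ with inequivalent $f$-values is the trace of a $\bS{h(\beta)}$ set. Take $\varphi$ from Lemma~\ref{lem:vaught} for this set, with $m=2$. The required formula says that $\bar x$ is injective and $\neg\varphi(\bar x,\bar x)$ holds.

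(b) If $C\in f[\A,\bar a]$, then the Borel sets $\{g\in G_{\bar a}:f_i(\A^g)\in C\}$ have comeager union. So one of them is comeager in some $G_{\bar a\bar c}$. Conversely, a comeager subset of $G_{\bar a\bar c}$ meets every comeager subset of $G_{\bar a}$. Hence each $f_i[\A,\bar a\bar c]$ belongs to $f[\A,\bar a]$.
\end{proof}

\begin{proposition}\label{prop:decode}
Let $1\leq\alpha<\omega_1$, and let $f\colon\LD(\K)\to X_\alpha$ be continuous. There is a set of guards $F$ such that, whenever $f$ settles at both $(\A,\bar a)$ and $(\B,\bar b)$,
\[(\A,\bar a)\sim^F_\alpha(\B,\bar b)\ \Longrightarrow\ f[\A,\bar a]=f[\B,\bar b].\]
\end{proposition}

\begin{proof}
We use induction on $\alpha$. In the successor cases, write $f=(f_i)_{i\in\N}$. By symmetry, it suffices in these cases to prove that $f[\A,\bar a]\subseteq f[\B,\bar b]$.

\emph{$\alpha=1$ and $X=\N$.} Let $F$ consist of the quantifier-free formulas. Given $m\in f[\A,\bar a]$, choose $g\in G_{\bar a}$ and $i$ with $f_i(\A^g)=m$. By continuity, there are $l\geq|\bar a|$ and a quantifier-free $\pi$ such that $\pi(0,\dots,l-1)$ holds in $\A^g$, and $f_i$ has value $m$ on every structure in $\LD(\K)$ where it holds. We may assume that $\pi$ makes its arguments distinct. Now $\A\models\pi(g(0),\dots,g(l-1))$, and this tuple extends $\bar a$. So $\B\models\pi(\bar b\bar d)$ for some $\bar d$. Then $f_i[\B,\bar b\bar d]=m$, and $m\in f[\B,\bar b]$ by Lemma~\ref{lem:settle}(b).

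\emph{$\alpha=1$ and $X=\Baire$.} For all $i$ and $l$, put into $F$ the $\Pinf{1}$-formula $\pi_{i,l}$ saying that $f_i$ settles at an $l$-tuple. For all $n,m$, also put in the $\Sinf{1}$-formula $\sigma_{i,l,n,m}(\bar z)$, given by Lemma~\ref{lem:vaught}, saying that $f_i(\A^g)(n)=m$ for nonmeager many $g\in G_{\bar z}$. On tuples satisfying $\pi_{i,l}$, it says that the $n$-th entry of the settled value is $m$. Its negation is there equivalent to $\bigvee_{m'\neq m}\sigma_{i,l,n,m'}$, so it is decidable on $\pi_{i,l}$.

Let $r\in f[\A,\bar a]$. By Lemma~\ref{lem:settle}(b), $r=f_i[\A,\bar a\bar c]$ for some $i$ and $\bar c$. Let $\bar d$ be a reply to $\bar c$ with guard $\pi_{i,l}$, where $l=|\bar a\bar c|$. Then $f_i$ settles at $(\B,\bar b\bar d)$. The two tuples agree on all $\sigma_{i,l,n,m}$, so the value there is again $r$. Hence $r\in f[\B,\bar b]$.

\emph{$\alpha=\beta+1$ with $\beta\geq1$.} Let $F$ include the sets of guards given by induction for the $f_i$, and the formulas of Lemma~\ref{lem:settle}(a) for all $f_i$ and all lengths. Let $C\in f[\A,\bar a]$, say $C=f_i[\A,\bar a\bar c]$. Use the guard saying that $f_i$ settles. We obtain $\bar d$ such that $f_i$ settles at $(\B,\bar b\bar d)$ and $(\A,\bar a\bar c)\sim^F_\beta(\B,\bar b\bar d)$. By induction $f_i[\B,\bar b\bar d]=C$, and so $C\in f[\B,\bar b]$.

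\emph{$\alpha$ a limit.} Wherever $f$ settles, each of its coordinates settles, and their values determine that of $f$. Take the union of the sets of guards for the coordinates. Coordinate $0$ is first composed with the reduction of $J_0$ to $J_1$, so that the induction hypothesis applies to it.
\end{proof}

Suppose that $\Gamma$ witnesses that $\K$ is $J_\alpha$-learnable. Then $\Gamma$ settles at every $(\A,\emptyset)$, with value the class of $\Gamma(\A)$. For the set $F$ of Proposition~\ref{prop:decode}, $\A\sim^F_\alpha\B$ therefore implies $\Gamma(\A)\mathrel{J_\alpha}\Gamma(\B)$, and hence $\A\cong\B$. This completes the proof of Theorem~\ref{thm:any}.\qed

\subsection{Uncountable posets}
We finish by showing that Theorem~\ref{thm:CMS} does not hold verbatim for uncountable families. In general, an uncountable poset needs about twice as many jumps. The next proposition is a variation on Scott's analysis and on the presentation of the tower in \cite{HKL}.

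\begin{proposition}\label{prop:sharp}
For $1\leq\alpha<\omega_1$, every $\Sinf{\alpha}$-poset is $=_\N^{\alpha+}$-learnable. For $1\leq n<\omega$, some $\Sinf{n+1}$-poset is not $=_\N^{n+}$-learnable.
\end{proposition}

\begin{proof}
Let $X=\N$, and let $F$ consist of the quantifier-free formulas. For $\beta\geq1$, tuples related by $\sim^F_\beta$ satisfy the same $\Sinf{\beta}$-formulas. This is clear for $\beta=1$, and it follows by induction using a tautology as the guard. So the first claim follows from Theorem~\ref{thm:any}.

For the second claim, the $J_{n+1}$-class of $p\in X_{n+1}$ is a countable set $U_n$ of $J_n$-classes. Put $U_j=\bigcup U_{j+1}$ for $1\leq j<n$, and $U_0=\N$. Let $\M_p$ be the disjoint union of $U_0,\dots,U_n$, with the membership relation between consecutive levels, a predicate for each level, and a predicate for each element of $U_0$. Choosing least indices, we can present $p\mapsto\M_p$ as a Borel reduction of $J_{n+1}$ to isomorphism. By \cite{FS}, the jump of a Borel equivalence relation with at least two classes is not Borel reducible to that relation. So the family $\K$ of the $\M_p$, taken up to isomorphism, is not $J_n$-learnable.

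For $u\in U_j$ we define a $\Pinf{j}$-formula $\delta_u(x)$. For $j=0$ it is the predicate for $u$. For $j\geq1$ it says that $x$ has level $j$ and that, for each $v\in U_{j-1}$, every $y$ satisfying $\delta_v$ belongs to $x$ if $v\in u$, and does not belong to $x$ if $v\notin u$. In any $\M_q$ with the same levels below $j$, this formula holds of $u$, if $u$ is present, and of nothing else. If $\M_p\not\cong\M_q$, let $j\leq n$ be the first level at which they differ, and let $u$ lie in level $j$ of only one of them. The $\Sinf{j+1}$-sentence $\exists x\,\delta_u(x)$ distinguishes them.
\end{proof}

Since $=_{\Baire}^{n+}$ continuously reduces to $=_\N^{(n+1)+}$, both halves of Theorem~\ref{thm:CMS} fail for uncountable families whenever $n\geq2$. These failures are already visible to Borel reductions. The last example shows that adding Borel reducibility as a hypothesis does not repair the statement.

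\begin{proposition}\label{prop:smooth}
There is a $\Sinf{2}$-poset $\K$ that is not $=_{\Baire}^+$-learnable, although $\LD(\K)$ is Borel and isomorphism on it is Borel reducible to equality on $\R$.
\end{proposition}

\begin{proof}
Let $I$ range over the bounded open intervals with rational endpoints. For a countable dense $S\subseteq\R$, let $\M_S$ consist of the pairs $(s,I)$ with $s\in S\cap I$. It carries the equivalence relation $\approx$ of having the same first coordinate, and predicates $P_I$ for the second coordinate. Then $s\in S$ if and only if $\M_S$ satisfies the $\Sinf{2}$-sentence
\[\exists x\,\forall y\,\Bigl(y\approx x\to\bigwedge_{I\not\ni s}\neg P_I(y)\Bigr).\]
Put $S_r=(r+\Q)\setminus\{r\}$ and $\K=\{\M_{S_r}:r\in\R\}$. This is a $\Sinf{2}$-poset. Being a copy of some $\M_S$ is a Borel condition, and an enumeration of $S$ can be read off a copy in a Borel way. Whether $S=S_r$ for some $r$, and for which $r$, is Borel in this enumeration. This proves the last two assertions.

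A $\Sinf{1}$-formula true of a tuple $\bar c$ in $\M_S$ is witnessed in a finite substructure. By density, this substructure embeds over $\bar c$ into any other $\M_{S'}$ containing $\bar c$. So the truth of the formula does not depend on $S$. It is also preserved by all sufficiently small translations of the first coordinates.

For a finite sequence $\tau=((q_j,I_j))_j$ with $q_j\in\Q$, let $\bar c_\tau(t)=((t+q_j,I_j))_j$, for $t$ in the open set $O_\tau=\bigcap_j(I_j-q_j)$. Each $\bar c_\tau(t)$ lies in some member of $\K$. By the previous paragraph, each $\Sinf{1}$-formula defines an open subset of $O_\tau$. Each $\Pinf{1}$-formula $\pi$ therefore defines a relatively closed set $Q_{\tau,\pi}\subseteq O_\tau$.

Let $F$ be any set of guards. Choose $r\neq r'$ outside the countably many nowhere dense sets $Q_{\tau,\pi}\setminus\mathrm{int}(Q_{\tau,\pi})$, where $\pi\in F$ is $\Pinf{1}$. Suppose that $\bar c$ satisfies such a $\pi$ in $\M_{S_r}$. Then $\bar c=\bar c_\tau(r)$ for some $\tau$, and $r$ lies in an open interval $V\subseteq Q_{\tau,\pi}$. If $\sigma$ is decidable on $\pi$, then $\sigma^0$ and $\sigma^1$ partition $V$ into two open sets. As $V$ is connected, one of them is all of $V$. Choose $t\in V\cap(r'+\Q)$ with $t+q_j\neq r'$ for all $j$. Then $\bar c_\tau(t)$ lies in $\M_{S_{r'}}$, satisfies $\pi$, and agrees with $\bar c$ on every such $\sigma$. By symmetry, $\M_{S_r}\sim^F_1\M_{S_{r'}}$ for $X=\Baire$. Theorem~\ref{thm:any} shows that $\K$ is not $=_{\Baire}^+$-learnable.
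\end{proof}

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:main} reduces the learning power of an iterated jump to a computation on the classes of its base. Here is an instance. A class of rank $1$ is open, so there are only countably many such classes. Thus any analytic $E$ with uncountably many classes, all of them $F_\sigma$, is ample of rank $2$. For every $\alpha\geq1$, the relation $E^{\alpha+}$ then has the same learning power as $=_{\Baire}^{\alpha+}$. For $\alpha=1$ and $E$ itself $F_\sigma$, this is \cite[Theorem 6.1]{CMS}.

There are also consequences for the global order of learning powers.

\begin{corollary}
The learning powers of the relations $E^{\alpha+}$, where $E$ is Borel with infinitely many classes and $2\leq\alpha<\omega_1$, form a chain of order type $\omega_1$ under inclusion. Moreover, for every $1\leq\gamma<\omega_1$ there is a Borel $E$ such that the learning power of $E^+$ consists of the countable $\Sinf{\gamma}$-posets.
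\end{corollary}

\begin{proof}
The ordinals given by Theorem~\ref{thm:main}(i) for these relations are countable and unbounded in $\omega_1$. Distinct ordinals give distinct learning powers, by Example~\ref{ex:ash}. For the second claim, take a nonempty proper $\mathbf{\Delta}^0_\gamma$ set $S\subseteq2^\N$ that is not $\bS{\eta}$ for any nonzero $\eta<\gamma$. Let $E$ be the relation on $\N\times2^\N$ with classes $\{n\}\times S$ and $\{n\}\times(2^\N\setminus S)$. It is ample of rank $\gamma$, so Theorem~\ref{thm:compact} applies.
\end{proof}

In particular, the levels $\lambda+2n$, for $\lambda$ a limit and $n\geq1$, are realized by jumps, although both towers over equality skip them.

Two problems are left open. When $E^+$ is not compact for learning, we have identified the pairs that it learns, but not all the larger families. Also, our criterion for uncountable families covers only the towers over $=_\N$ and $=_{\Baire}$.

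\end{document}
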